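\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{Smooth Arithmetically Gorenstein Varieties of Codimension Three}
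\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An arithmetically Gorenstein subscheme of codimension three in $\PP^n$ is cut out by the Pfaffians of an alternating matrix of forms. We determine, for every $n$ and in every characteristic, which Hilbert functions and which graded Betti numbers occur for smooth subschemes of this kind. The answer was known for $n\le 4$ and $n\ge 10$, and we settle the remaining cases.

The difficulty is that the degrees can force entries of the matrix to vanish, so that Bertini's theorem does not apply. We attach an integer $\delta$ to the staircase of zeros and show that, apart from complete intersections, the singular locus of a general member has codimension exactly $\min\{2\delta,10\}$ in $\PP^n$. Over $\CC$ we also compute the divisor class group of a very general member when $\delta\ge3$ and $n\ge5$.
\end{abstract}

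\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S=k[x_0,\dots,x_n]$ and let $X\subseteq\PP^n$ be a subscheme of codimension $3$. We say $X$ is \emph{arithmetically Gorenstein} (AG) if $S/I_X$ is a Gorenstein ring. By a theorem of Buchsbaum and Eisenbud \cite{BE}, the ideal $I_X$ then has an odd number $N=2m+1$ of minimal generators, and its minimal resolution is
\begin{equation}\label{eq:res}
0\to S(-c)\to\bigoplus_{i=1}^N S(p_i-c)\to\bigoplus_{i=1}^N S(-p_i)\to I_X\to 0,
\end{equation}
where $p_1\le\dots\le p_N$ and $\sum p_i=mc$. We call $\bp=(p_1,\dots,p_N)$ the \emph{degree sequence} of $X$. It determines all the graded Betti numbers. The Hilbert series of $S/I_X$ is $h(z)/(1-z)^{n-2}$, where
\begin{equation}\label{eq:h}
(1-z)^3h(z)=1-\sum_i z^{p_i}+\sum_i z^{c-p_i}-z^c,
\end{equation}
and the list of coefficients of $h(z)$ is the \emph{$h$-vector} of $X$.

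\begin{question}\label{q:main}
Which $h$-vectors, and which degree sequences, belong to \emph{smooth} AG subschemes of codimension $3$ in $\PP^n$?
\end{question}

Without the word ``smooth'' the answer does not depend on $n$. Stanley \cite[Theorem~4.2]{Stanley} showed that the $h$-vectors are the symmetric sequences whose first difference, up to the middle, is the Hilbert function of a graded quotient of $k[x,y]$. Diesel \cite{Diesel} found the degree sequences.

For $n=3$ smoothness imposes nothing further, by work of Geramita and Migliore \cite{GM}. For $n=4$ it does. The degree sequences of smooth curves were found by Herzog, Trung and Valla \cite{HTV}. Their $h$-vectors are those of ``decreasing type'', which by De Negri and Valla \cite{DV} are also the $h$-vectors of integral AG subschemes in any dimension (see also \cite{Hartshorne} and \cite[Section~3]{HSS}). For $n\ge10$ it is well known that only complete intersections are smooth. In the range $5\le n\le 9$, a Bertini argument gives smooth varieties when all entries of the middle map of \eqref{eq:res} off the diagonal have positive degree (see \cite{Okonek}), but to our knowledge no classification was available. The corresponding question for arithmetically Cohen--Macaulay subschemes of codimension $2$ was treated by Gruson and Peskine \cite{GP} for curves and by Chang \cite{Chang} in higher dimension.

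We answer Question~\ref{q:main} for all $n$. The answer involves the second difference of the $h$-vector, that is, the symmetric sequence $q_0,\dots,q_{c-1}$ given by $(1-z)^2h(z)=\sum q_jz^j$. A \emph{peak} of $h$ is an interval $[s,s']$ with $0<s\le s'<c-1$ and
\[
q_{s-1}<q_s=q_{s+1}=\dots=q_{s'}>q_{s'+1}.
\]
Its \emph{height} is $q_s$, and it is \emph{central} if $s+s'=c-1$. General complete intersections are smooth for every $n$, so we set them aside.

\begin{theorem}\label{thm:h}
Let $n\ge4$. Let $h$ be the $h$-vector of an AG subscheme of codimension $3$, and suppose it is not that of a complete intersection of codimension $3$. There is a smooth irreducible AG subvariety of codimension $3$ in $\PP^n$ with $h$-vector $h$ if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $n\in\{4,5\}$, all non-central peaks have height $\le-1$, and any central peak has height $\le0$;
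\item $n\in\{6,7\}$, and all peaks have height $\le-2$;
\item $n\in\{8,9\}$, all non-central peaks have height $\le-3$, and any central peak has height $\le-2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:h} is a consequence of a finer statement about Betti numbers. From now on, a \emph{degree sequence} is any nondecreasing sequence $\bp$ of $N=2m+1\ge3$ positive integers for which $c=\frac1m\sum p_i$ is an integer. Put
\[
\delta(\bp)=\min\{\,i+j-N-1 \;:\; i<j,\ p_i+p_j\ge c\,\},
\]
with $\min\emptyset=\infty$. In this notation, Diesel's result says that $\bp$ belongs to some AG subscheme if and only if $\delta(\bp)\ge2$. The AG subschemes of $\PP^n$ with degree sequence $\bp$ are parametrized by an open subset of an affine space (Section~\ref{sec:param}), so we may speak of a general one.

\begin{theorem}\label{thm:betti}
Let $n\ge3$, let $\bp$ be a degree sequence with $N\ge5$ and $\delta(\bp)\ge2$, and put $\sigma=\min\{2\delta(\bp),10\}$. Consider the AG subschemes $X\subseteq\PP^n$ with degree sequence $\bp$.
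\begin{enumerate}[label=(\roman*)]
\item If $n<\sigma$, then a general $X$ is smooth.
\item If $n\ge\sigma$, then every $X$ has $\dim\Sing X\ge n-\sigma$, with equality for a general $X$.
\end{enumerate}
\end{theorem}

For $n=4$ this recovers the condition $\delta(\bp)\ge3$ of \cite{HTV}. Since $\sigma$ is even, the dimensions come in pairs.

\begin{coro}\label{cor:pairs}
For $n\in\{4,6,8\}$, the smooth AG subvarieties of codimension $3$ in $\PP^n$ and in $\PP^{n+1}$ have the same possible graded Betti numbers.
\end{coro}

There is no such statement for $n=5$, and our last result explains the failure. For $\delta(\bp)\ge3$, let $r(\bp)$ be the number of pairs $i<j$ with $i+j=N+4$ and $p_i+p_j\ge c$. Thus $r(\bp)=0$ exactly when $\delta(\bp)\ge4$.

\begin{theorem}\label{thm:class}
Let $k=\CC$ and $n\ge5$. Let $\bp$ be a degree sequence with $N\ge5$ and $\delta(\bp)\ge3$, and if $n=5$ assume $\bp\ne(2,2,2,2,2)$. A very general AG subscheme $X\subseteq\PP^n$ with degree sequence $\bp$ is projectively normal, and
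\[
\Cl(X)\cong\ZZ^{r(\bp)+1},\qquad \Cl(S/I_X)\cong\ZZ^{r(\bp)}.
\]
\end{theorem}

The excluded case is the quintic del Pezzo surface, which has Picard number $5$. In all other cases with $N\ge5$, the Betti numbers of a smooth AG surface in $\PP^5$ are those of a smooth threefold in $\PP^6$ exactly when a very general surface with these Betti numbers has Picard group $\ZZ$.

\subsection{Proof overview}
In Section~\ref{sec:param} we describe $X$ as the pullback of a Pfaffian scheme $Z_\Phi$, which lies in a space of alternating matrices with a staircase $\Phi$ of zeros. This space is preserved by triangular changes of basis, but usually not by $\GL_N$.

In Section~\ref{sec:normal} we use unipotent changes of basis to bring each matrix to one of finitely many types of normal form, and we compute the codimension of each type. Frengley and Vemulapalli \cite[Sections~4 and~5]{FV} use this technique, unipotent normal forms followed by a dimension count, for quadruples of $5\times5$ alternating matrices on $\PP^1$. Chang's filtered Bertini theorem \cite{Chang} plays a similar role for matrices without symmetry.

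In Section~\ref{sec:necessity} we exhibit one type which forces singularities. In Section~\ref{sec:dim} we bound all the others, and Theorem~\ref{thm:betti} follows. Section~\ref{sec:deduce} translates the result into $h$-vectors. In Section~\ref{sec:class} we compute $\Cl(Z_\Phi)$ by induction on $N$ and pass to $X$ with the Lefschetz theorems of Ravindra and Srinivas. Section~\ref{sec:discussion} contains examples.

\subsection{Conventions}
The field $k$ is algebraically closed. Its characteristic is arbitrary, except in Section~\ref{sec:class}, where $k=\CC$. We assume $n\ge3$, all AG subschemes have codimension $3$, and $N\ge3$ is odd. We write $[N]=\{1,\dots,N\}$, and a \emph{pair} is a subset with two elements. \emph{The Pfaffians} of an $N\times N$ alternating matrix are its $N$ principal Pfaffians of size $N-1$. Under a congruence $A\mapsto gAg^t$ the ideal they generate does not change. ``Very general'' means outside a countable union of proper closed subsets.

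\section{The parametrization of arithmetically Gorenstein subschemes}\label{sec:param}

For a degree sequence $\bp$, let $M_{\bp}(n)$ be the vector space of alternating $N\times N$ matrices $A=(a_{ij})$ over $S$ in which $a_{ij}$ is a form of degree $c-p_i-p_j$ when this number is positive, and $a_{ij}=0$ otherwise. Let $X_A\subseteq\PP^n$ be the subscheme defined by the Pfaffians of $A$.

\begin{theorem}[{Buchsbaum--Eisenbud \cite[Theorem~2.1 and Section~3]{BE}}]\label{thm:BE}
If the Pfaffians of $A\in M_\bp(n)$ generate an ideal of height at least $3$, then the height is $3$ and the ideal has minimal resolution \eqref{eq:res}, so that $X_A$ is AG with degree sequence $\bp$. Every AG subscheme with degree sequence $\bp$ arises in this way.
\end{theorem}

More generally, by the same theorem of \cite{BE}, if the Pfaffians of an alternating matrix over a polynomial ring generate a proper ideal of height at least $3$, then the quotient is Gorenstein of pure codimension $3$.

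It will turn out that the singularities of a general $X_A$ are governed by the positions of the zeros alone.

\begin{defn}
A \emph{pattern} on $[N]$ is a set $\Phi$ of pairs with the following property: if $\{i,j\}\in\Phi$, $i<i'\le N$ and $i'\ne j$, then $\{i',j\}\in\Phi$. We put
\[
\delta(\Phi)=\min\{\,i+j-N-1:\{i,j\}\in\Phi\,\}.
\]
Let $W_\Phi$ be the space of alternating $N\times N$ matrices over $k$ with $a_{ij}=0$ for all $\{i,j\}\in\Phi$. Let $Z_\Phi\subseteq W_\Phi$ be the subscheme defined by the Pfaffians.
\end{defn}

The kernel of an alternating matrix of odd size has odd dimension, and the points of $Z_\Phi$ are the matrices for which this dimension is at least $3$.

A degree sequence gives the pattern $\Phi(\bp)=\{\{i,j\}:p_i+p_j\ge c\}$, and $\delta(\Phi(\bp))=\delta(\bp)$. A matrix $A\in M_\bp(n)$ is a morphism $\Aff^{n+1}\to W_{\Phi(\bp)}$ sending $0$ to $0$, and the affine cone over $X_A$ is the preimage of $Z_{\Phi(\bp)}$.

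\section{Normal forms for alternating matrices with zeros}\label{sec:normal}

Fix a pattern $\Phi$, and regard the elements of $W_\Phi$ as bilinear forms on a vector space with basis $e_1,\dots,e_N$. Let $U$ be the group of automorphisms $g$ with $ge_i\in e_i+\langle e_j:j>i\rangle$ for all $i$, acting by $(gA)(v,v')=A(g^{-1}v,g^{-1}v')$. If $\{i,j\}\in\Phi$ and $A\in W_\Phi$, then $A(e_{i'},e_{j'})=0$ for all $i'\ge i$ and $j'\ge j$. Hence $U$ preserves $W_\Phi$, and with it $Z_\Phi$.

\subsection{Types and their codimensions}
By Gaussian elimination, for each subspace $K$ there are a unique subset $T\subseteq[N]$ and a unique basis $(v_t)_{t\in T}$ of $K$ with
\begin{equation}\label{eq:echelon}
v_t\in e_t+\langle e_j:j>t,\ j\notin T\rangle .
\end{equation}

\begin{defn}
A matrix $A\in W_\Phi$ has \emph{type $T$} if $T$ is the subset attached in this way to $\ker A$. It is in \emph{normal form of type $T$} if $\ker A=\langle e_t:t\in T\rangle$. We write $Z_T\subseteq W_\Phi$ for the locally closed subvariety of matrices of type $T$.
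\end{defn}

A \emph{matching} of a subset of $[N]$ is a partition of it into pairs not belonging to $\Phi$. A matching of $[N]\setminus T$ gives a matrix in normal form of type $T$: set $a_{ij}=-a_{ji}=1$ for each matched pair $i<j$, and let all other entries be zero.

Let $\varphi(T)$ be the number of pairs of $\Phi$ contained in $T$, and define
\[
\lambda(t)=t-1-\#\{j:\{t,j\}\in\Phi\},\qquad \kappa(T)=\varphi(T)+\sum_{t\in T}\lambda(t).
\]

\begin{lemma}\label{lem:codim}
Every matrix of type $T$ is a $U$-translate of one in normal form of type $T$. If $Z_T$ is nonempty, then it is smooth and irreducible, of codimension $\kappa(T)$ in $W_\Phi$.
\end{lemma}

\begin{proof}
The matrices in normal form of type $T$ make up an open subset $W_T^\circ$ of the linear space $W_T\subseteq W_\Phi$ where the rows indexed by $T$ vanish. Let $U_T\subseteq U$ be the affine space of maps which fix $e_j$ for $j\notin T$ and send each $e_t$ with $t\in T$ to a vector of the form \eqref{eq:echelon}. The basis \eqref{eq:echelon} of $\ker A$ is unique and depends algebraically on $A\in Z_T$. Thus the action gives an isomorphism $U_T\times W_T^\circ\cong Z_T$.

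The number of pairs of $\Phi$ meeting $T$ is $\sum_{t\in T}\#\{j:\{t,j\}\in\Phi\}-\varphi(T)$. Among all pairs meeting $T$, there are $\sum_{t\in T}(t-1)$ whose larger element lies in $T$, and there are $\dim U_T$ others. The codimension of $W_T$ in $W_\Phi$ is the number of pairs outside $\Phi$ which meet $T$, so it equals $\kappa(T)+\dim U_T$.
\end{proof}

\subsection{Local equations}
Let $A_0$ be in normal form of type $T$, with $|T|=3$. Listing the indices of $T$ first, write a nearby matrix as
\[
A=\begin{pmatrix}C&B\\-B^t&D\end{pmatrix}.
\]
The block $D$ is invertible near $A_0$, so there $A$ is congruent to the block diagonal matrix with blocks $C+BD^{-1}B^t$ and $D$. Therefore $Z_\Phi$ is defined near $A_0$ by the three equations
\begin{equation}\label{eq:local}
a_{tt'}+\sum_{i,j\notin T}a_{ti}\,(D^{-1})_{ij}\,a_{t'j}=0\qquad(t<t'\text{ in }T).
\end{equation}

\begin{lemma}\label{lem:tangent}
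Regard the Pfaffians as functions on $W_\Phi$. At a point of $Z_T$ their differentials span a space of dimension $3-\varphi(T)$ if $|T|=3$, and they vanish if $|T|\ge5$. If $|T|=3$ and $\varphi(T)=0$, then $Z_\Phi$ is smooth of codimension $3$ along $Z_T$.
\end{lemma}

\begin{proof}
We may assume the point is in normal form. If $|T|=3$, then $B$ vanishes at the point, so the linear terms of \eqref{eq:local} are the $a_{tt'}$. Of these, $\varphi(T)$ are zero on $W_\Phi$ and the others are distinct coordinates. If $|T|\ge5$, the matrix has rank at most $N-5$. The nonzero partial derivatives of the Pfaffians are, up to sign, Pfaffians of size $N-3$, so they vanish at the point.
\end{proof}

\section{The necessity of the bound in \texorpdfstring{Theorem~\ref{thm:betti}}{Theorem 1.3}}\label{sec:necessity}

\begin{proposition}\label{prop:necessity}
Let $\bp$ be a degree sequence and let $A\in M_\bp(n)$. Let $\Gamma\subseteq\Aff^{n+1}$ be the closed cone where the Pfaffians of $A$ vanish and their Jacobian matrix has rank at most $2$.
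\begin{enumerate}[label=(\roman*)]
\item If $\Phi(\bp)$ contains a pair with sum $N+d+1$, where $d\ge1$, then $\Gamma$ has a component of codimension at most $2d$.
\item If $N\ge5$, then $\Gamma$ has a component of codimension at most $10$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let the pair be $a<b$, so that $a\ge d+1\ge2$. We apply Section~\ref{sec:normal} to the smaller pattern
\[
\Phi_0=\{\{i,j\}:i<j,\ i\ge a,\ j\ge b\}\subseteq\Phi(\bp)
\]
and the type $T=\{1,a,b\}$. For this pattern $\varphi(T)=1$, and
\[
\lambda(1)=0,\qquad\lambda(a)=a-1-(N-b+1)=d-1,\qquad\lambda(b)=b-1-(N-a)=d.
\]
Thus $\kappa(T)=2d$. Moreover $[N]\setminus T$ has a matching. Indeed, since $a-2\ge N-b$, we can match $b+1,\dots,N$ with distinct elements of $\{2,\dots,a-1\}$. The indices left over are even in number and less than $b$, so they can be matched arbitrarily.

By Lemma~\ref{lem:codim}, the closure $\Sigma$ of $Z_T$ in $W_{\Phi_0}$ is irreducible of codimension $2d$. It is stable under scalars, so it contains $0$. By Lemma~\ref{lem:tangent}, at each point of $\Sigma$ the Pfaffians vanish and their differentials on $W_{\Phi_0}$ span a space of dimension at most $2$.

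Now view $A$ as a morphism $\Aff^{n+1}\to W_{\Phi(\bp)}\subseteq W_{\Phi_0}$. The chain rule gives $A^{-1}(\Sigma)\subseteq\Gamma$. This preimage contains the origin, and its components have codimension at most $2d$ because $W_{\Phi_0}$ is smooth.

(ii) Argue in the same way with $\Phi_0=\emptyset$ and $T=\{1,\dots,5\}$, for which $\kappa(T)=10$.
\end{proof}

In passing we recover the necessity of Diesel's condition.

\begin{coro}\label{cor:diesel}
The degree sequence of an AG subscheme satisfies $\delta(\bp)\ge2$.
\end{coro}

\begin{proof}
Otherwise $\Phi(\bp)$ has a pair with sum at most $N+2$. Raising its elements one step at a time, we reach a pair of $\Phi(\bp)$ with sum exactly $N+2$. By Proposition~\ref{prop:necessity} with $d=1$, the Pfaffians of every $A\in M_\bp(n)$ generate an ideal of height at most $2$.
\end{proof}

\section{Dimensions of singular loci and the proof of \texorpdfstring{Theorem~\ref{thm:betti}}{Theorem 1.3}}\label{sec:dim}

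\subsection{The singular locus of \texorpdfstring{$Z_\Phi$}{Z}}

\begin{lemma}\label{lem:lambda}
Let $\Phi$ be a pattern with $\delta=\delta(\Phi)\ge2$. Then $\lambda(t)\ge\min\{t,\delta\}-1$ for every $t$, and $\lambda(t)\ge\delta$ if $2t>N+\delta$.
\end{lemma}

\begin{proof}
This is clear if $\Phi$ is empty. Otherwise, the indices $j$ with $\{t,j\}\in\Phi$ lie in the interval $[N+\delta+1-t,\,N]$, which contains $\max\{0,t-\delta\}$ integers. If $2t>N+\delta$, one of these integers is $t$ itself, and it does not count.
\end{proof}

\begin{proposition}\label{prop:Z}
Let $\Phi$ be a pattern with $\delta=\delta(\Phi)\ge2$. Then $Z_\Phi$ is reduced and Gorenstein, of pure codimension $3$ in $W_\Phi$. Its singular locus is the union of the $Z_T$ with $|T|\ge5$, or with $|T|=3$ and $\varphi(T)>0$. This locus has codimension at least $\min\{2\delta,10\}$ in $W_\Phi$. If $\delta\ge3$, then $Z_\Phi$ is normal and irreducible.
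\end{proposition}

\begin{proof}
Let $Y$ be the stated union. If $|T|\ge5$, then Lemma~\ref{lem:lambda} gives
\begin{equation}\label{eq:five}
\kappa(T)\ \ge\ \sum_{i=1}^5\bigl(\min\{i,\delta\}-1\bigr)=
\begin{cases}4&\text{if }\delta=2,\\7&\text{if }\delta=3,\\9&\text{if }\delta=4,\\10&\text{if }\delta\ge5.\end{cases}
\end{equation}
Next let $T=\{t_0,t,t'\}$, where $t<t'$ and $\{t,t'\}\in\Phi$. Then $t+t'>N+\delta$, so $t>\delta$ and $2t'>N+\delta$. By Lemma~\ref{lem:lambda},
\begin{equation}\label{eq:three}
\kappa(T)=\varphi(T)+\lambda(t_0)+\lambda(t)+\lambda(t')\ \ge\ 1+0+(\delta-1)+\delta=2\delta .
\end{equation}
By Lemma~\ref{lem:codim}, the codimension of $Y$ is therefore at least $\min\{2\delta,10\}\ge4$.

Outside $Y$, the scheme $Z_\Phi$ is smooth of codimension $3$ by Lemma~\ref{lem:tangent}. Hence its ideal has height at least $3$, and it is Gorenstein of pure codimension $3$. Lemma~\ref{lem:tangent} now shows that $Y$ is exactly the singular locus. A generically smooth Cohen--Macaulay scheme is reduced. If $\delta\ge3$, then $Y$ has codimension at least $3$ in $Z_\Phi$, so $Z_\Phi$ is normal. Being a cone it is connected, and hence irreducible.
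\end{proof}

\subsection{Finishing the proof of \texorpdfstring{Theorem~\ref{thm:betti}}{Theorem 1.3}}
Let $\Phi=\Phi(\bp)$. On a standard affine chart $\Aff^n\subseteq\PP^n$, a matrix $A\in M_\bp(n)$ becomes a morphism $\Aff^n\to W_\Phi$, and $X_A$ is the preimage of $Z_\Phi$. Every entry outside $\Phi$ has degree at least $1$. So for each $x\in\Aff^n$ the linear map
\begin{equation}\label{eq:jet}
M_\bp(n)\to W_\Phi\times\Hom(k^n,W_\Phi),\qquad A\mapsto(A(x),dA_x)
\end{equation}
is surjective. Let $J$ be a constructible subset of the target, of codimension at least $e$. The set of $(A,x)$ with $(A(x),dA_x)\in J$ has codimension at least $e$ in $M_\bp(n)\times\Aff^n$. Hence, for general $A$,
\begin{equation}\label{eq:count}
\{x:(A(x),dA_x)\in J\}\ \text{ has dimension at most $n-e$, and is empty if $e>n$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We apply \eqref{eq:count} twice on each chart. First let $J$ consist of the $(A_0,L)$ such that $A_0$ is a smooth point of $Z_\Phi$ and the map $k^n\to W_\Phi/T_{A_0}Z_\Phi$ induced by $L$ is not surjective. The $3\times n$ matrices of rank less than $3$ have codimension $n-2$, so $J$ has codimension $3+(n-2)=n+1$. Thus for general $A$, the scheme $X_A$ is smooth of codimension $3$ at every point which maps to a smooth point of $Z_\Phi$.

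Now let $J$ consist of the $(A_0,L)$ with $A_0\in\Sing Z_\Phi$. By Proposition~\ref{prop:Z}, the remaining points of a general $X_A$ form a set of dimension at most $n-\sigma$, which is empty if $n<\sigma$. As $\sigma\ge4$, Theorem~\ref{thm:BE} shows that $X_A$ is AG with degree sequence $\bp$. This proves (i) and the upper bound in (ii).

Finally, let $n\ge\sigma$ and let $X=X_A$ be any AG subscheme with degree sequence $\bp$. By Proposition~\ref{prop:necessity} the cone $\Gamma$ has dimension at least $n+1-\sigma\ge1$. Its projectivization is $\Sing X$, by the Jacobian criterion.
\end{proof}

\section{Deducing \texorpdfstring{Theorem~\ref{thm:h} from Theorem~\ref{thm:betti}}{Theorem 1.2 from Theorem 1.3}}\label{sec:deduce}

Several degree sequences can have the same $h$-vector, because two terms with $p_i+p_j=c$ cancel in \eqref{eq:h}. Call $\bp$ \emph{reduced} if $p_i+p_j\ne c$ for all $i<j$. We first check that cancelling such terms does not lower $\delta$.

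\begin{lemma}\label{lem:cancel}
If $\delta(\bp)\ge2$, then there is a reduced degree sequence $\bp'$ with the same $c$ and the same $h$-vector, and with $\delta(\bp')\ge\delta(\bp)$.
\end{lemma}

\begin{proof}
Suppose $p_i+p_j=c$ with $i<j$. Then $N\ge5$, since $c=p_1+p_2+p_3$ when $N=3$. Deleting $p_i$ and $p_j$ gives a degree sequence $\bp'$ with the same $c$ and the same $h$-vector. By induction it suffices to show $\delta(\bp')\ge\delta(\bp)$.

Take a pair of $\Phi(\bp')$, and let $a<b$ be its indices in the old numbering. Let $\nu$ be the number of true statements among $i<a$, $j<a$, $i<b$, $j<b$. The pair contributes $a+b-\nu-(N-2)-1$ to the minimum defining $\delta(\bp')$. If $\nu\le2$, this is at least $a+b-N-1\ge\delta(\bp)$. If $\nu\ge3$, then $i<a$ and $j<b$. In this case $a+b\ge i+j+2$, and the contribution is at least $i+j-N-1\ge\delta(\bp)$.
\end{proof}

Define the \emph{weight} of a peak of height $q$ to be $2-q$ if the peak is not central, and to be the odd one of the two numbers $2-q$ and $3-q$ if it is central. Let $w(h)$ be the least weight of a peak of $h$, or $\infty$ if there are no peaks.

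\begin{lemma}\label{lem:peaks}
If $\bp$ is reduced, with $N\ge5$ and $\delta(\bp)\ge2$, then $\min\{\delta(\bp),5\}=\min\{w(h),5\}$.
\end{lemma}

\begin{proof}
As $\{1,N\}\notin\Phi(\bp)$, all $p_i$ are less than $c$. By \eqref{eq:h},
\begin{equation}\label{eq:q}
q_s=1-\#\{i:p_i\le s\}+\#\{i:p_i\ge c-s\}=q_{c-1-s}\qquad(0\le s\le c-1).
\end{equation}
Since $\bp$ is reduced, $c/2$ occurs in it at most once, and for $s\ne c/2$ the numbers $s$ and $c-s$ do not both occur. Call $s$ an \emph{ascent} if $0<s<c/2$ and $q_s>q_{s-1}$. By \eqref{eq:q}, an integer $0<s<c/2$ is an ascent exactly when $c-s$ occurs in $\bp$, and then $s$ does not occur.

For an ascent $s$, define $a\le b$ by
\[
\{i:p_i\ge s\}=[a,N],\qquad\{i:p_i\ge c-s\}=[b,N].
\]
Then \eqref{eq:q} reads $q_s=N+3-a-b$. Let $\Phi_s$ be the pattern of pairs $\{i,j\}$ with $i\ge a$ and $j\ge b$. It is contained in $\Phi(\bp)$. Conversely, a pair $i<j$ of $\Phi(\bp)$ has $p_i+p_j>c$, so $s=c-p_j$ is an ascent and the pair lies in $\Phi_s$. Hence $\delta(\bp)=\min_s\delta(\Phi_s)$. Put
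\[
w_s=\begin{cases}2-q_s&\text{if }a<b,\\3-q_s&\text{if }a=b.\end{cases}
\]
The pair of least sum in $\Phi_s$ is $\{a,b\}$ if $a<b$, and $\{a,a+1\}$ if $a=b<N$. In both cases $\delta(\Phi_s)=w_s$. If $a=b=N$, then $\Phi_s$ is empty and $w_s=N\ge5$. It therefore suffices to prove that $\min_s w_s=w(h)$.

Exactly $b-a$ terms of $\bp$ lie strictly between $s$ and $c-s$. By \eqref{eq:q}, the sequence $q$ is constant on $[s,c-1-s]$ if and only if all these terms equal $c/2$.

Suppose $q$ is constant there. Then $s$ begins a central peak, and $b-a\le1$. If $b=a$ then $q_s$ is even, and if $b=a+1$ then $q_s$ is odd. In both cases $w_s$ is odd, so it is the weight of the peak.

Suppose $q$ is not constant there. Then $a<b$ and $w_s=2-q_s$. Let $s'>s$ be the first index with $q_{s'}\ne q_s$. By symmetry, $s'<c/2$. If $q_{s'}<q_s$, then $s$ begins a non-central peak of weight $w_s$. If $q_{s'}>q_s$, then $s'$ is an ascent and $w_{s'}\le3-q_{s'}\le w_s$.

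So the minimum of the $w_s$, if there are any ascents, is attained at one which begins a peak. Every peak or its mirror image begins at an ascent, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
The conditions on peaks in (i), (ii) and (iii) say that $w(h)\ge3$, $w(h)\ge4$ and $w(h)\ge5$, respectively. We must therefore show that a smooth variety exists if and only if $n<\min\{2w(h),10\}$. Every degree sequence with $h$-vector $h$ has $N\ge5$, since $N=3$ gives the $h$-vector of a complete intersection.

Suppose $X$ is smooth, with $h$-vector $h$ and degree sequence $\bp$. Corollary~\ref{cor:diesel} and Theorem~\ref{thm:betti} give $n<\min\{2\delta(\bp),10\}$. By Lemmas~\ref{lem:cancel} and~\ref{lem:peaks}, the right side is at most $\min\{2w(h),10\}$.

Conversely, by Corollary~\ref{cor:diesel} and Lemma~\ref{lem:cancel}, the vector $h$ comes from a reduced sequence $\bp'$ with $\delta(\bp')\ge2$. If $n<\min\{2w(h),10\}$, then Lemma~\ref{lem:peaks} and Theorem~\ref{thm:betti} give a smooth AG subscheme with degree sequence $\bp'$. It is arithmetically Cohen--Macaulay of positive dimension, hence connected, and so irreducible.
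\end{proof}

\section{Class groups and the proof of \texorpdfstring{Theorem~\ref{thm:class}}{Theorem 1.5}}\label{sec:class}

In this section $k=\CC$.

\subsection{The class group of \texorpdfstring{$Z_\Phi$}{Z}}
For $\Phi=\emptyset$ the coordinate ring of $Z_\Phi$ is factorial \cite{Avramov}. We use the standard device for determinantal rings, which is to invert one entry.

\begin{lemma}\label{lem:pivot}
Let $N\ge5$ and $\delta(\Phi)\ge2$, and let $\ell<N$ be the largest index with $\{\ell,N\}\notin\Phi$. No pair of $\Phi$ contains an index $\le\ell$. For the pattern
\[
\Phi'=\bigl\{\{i-1,j-1\}:\{i,j\}\in\Phi,\ i,j<N\bigr\}
\]
on $[N-2]$, the open subset $a_{\ell N}\ne0$ of $Z_\Phi$ is isomorphic to the product of $Z_{\Phi'}$, an affine space, and $\GG_m$ with coordinate $a_{\ell N}$.
\end{lemma}

\begin{proof}
A pair of $\Phi$ containing an index $\le\ell$ could be raised to $\{\ell,N\}$, which proves the first claim. Where $a_{\ell N}\ne0$, the matrix $A$ is congruent to the direct sum of an invertible $2\times2$ block and the matrix $A'$ with entries
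\[
a'_{ij}=a_{ij}+\frac{a_{iN}a_{j\ell}-a_{i\ell}a_{jN}}{a_{\ell N}}\qquad(i,j\notin\{\ell,N\}).
\]
So $Z_\Phi$ is defined there by the Pfaffians of $A'$. If $\{i,j\}\in\Phi$, then $i,j>\ell$, so that $a_{iN}=a_{jN}=0$ and $a'_{ij}=0$. The other entries of $A'$, together with the free entries in rows $\ell$ and $N$ of $A$, are coordinates on this open subset of $W_\Phi$. After renumbering, $A'$ ranges over $W_{\Phi'}$.
\end{proof}

\begin{proposition}\label{prop:classZ}
If $\delta(\Phi)\ge3$, then $\Cl(Z_\Phi)\cong\ZZ^{r(\Phi)}$, where $r(\Phi)$ is the number of pairs of $\Phi$ with sum $N+4$.
\end{proposition}

\begin{proof}
We use induction on $N$. If $N=3$, then $\Phi$ is empty and $Z_\Phi$ is a point. Let $N\ge5$, and take $\ell$ and $\Phi'$ as in Lemma~\ref{lem:pivot}. Then $\ell\ge3$. Passing to $\Phi'$ lowers both $N$ and the sum of each surviving pair by $2$, so $\delta(\Phi')\ge3$. The only pair with sum $N+4$ that can be lost is $\{4,N\}$. Hence $r(\Phi')=r(\Phi)$ if $\ell\ge4$, and $r(\Phi')=r(\Phi)-1$ if $\ell=3$.

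Let $V\subseteq Z_\Phi$ be the open set $a_{\ell N}\ne0$. By Lemma~\ref{lem:pivot} and induction, $\Cl(V)\cong\ZZ^{r(\Phi')}$. Since $Z_{\Phi'}$ is an integral cone, the units on $V$ are the scalar multiples of powers of $a_{\ell N}$. The divisor of $a_{\ell N}$ on $Z_\Phi$ is the scheme $Z_\Psi$, where $\Psi=\Phi\cup\{\{\ell,N\}\}$. This is a pattern with $\delta(\Psi)=\min\{\delta(\Phi),\ell-1\}\ge2$, so $Z_\Psi$ is reduced by Proposition~\ref{prop:Z}. If it has $\gamma$ irreducible components, we get an exact sequence
\[
0\to\ZZ^\gamma/\ZZ(1,\dots,1)\to\Cl(Z_\Phi)\to\ZZ^{r(\Phi')}\to0 .
\]
If $\ell\ge4$, then $\gamma=1$ by Proposition~\ref{prop:Z}. It remains to show that $\gamma=2$ if $\ell=3$.

In this case the only free entries of $W_\Psi$ involving the index $N$ are $a_{1N}$ and $a_{2N}$. No pair of $\Psi$ contains $1$ or $2$, so $\GL_2$ acts on $Z_\Psi$ through $\langle e_1,e_2\rangle$. It preserves each component, and it is transitive on the nonzero values of $(a_{1N},a_{2N})$. Thus each component either meets the open set $a_{2N}\ne0$ or lies in the subspace $a_{1N}=a_{2N}=0$. Applying Lemma~\ref{lem:pivot} to $\Psi$ produces the same pattern $\Phi'$ as before, so this open set is nonempty and irreducible. Hence there is exactly one component of the first kind.

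Within the subspace $a_{1N}=a_{2N}=0$, the scheme $Z_\Psi$ is defined by the single Pfaffian $F$ on the indices $[N-1]$. We claim that $F$ is irreducible. Its zero locus then has codimension $3$ in $W_\Psi$, and it is the unique component of the second kind.

Every variable $a_{1j}$ with $1<j<N$ occurs in $F$. To see this, match the $s$-th smallest element of $[N-1]\setminus\{1,j\}$ with the $s$-th largest, for each $s$. Their sum is at most $(s+2)+(N-s)=N+2$, so the pair is not in $\Psi$. Now $F$ has degree one with respect to the scaling of each basis vector. A factorization $F=F_1F_2$ therefore gives a partition $[N-1]=I_1\sqcup I_2$ such that $F_\nu$ involves only the $a_{ij}$ with $i,j\in I_\nu$. As each $a_{1j}$ occurs, all indices lie in the same part, and one factor is constant.
\end{proof}

\subsection{The singularities of a general threefold}

\begin{proposition}\label{prop:nodes}
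If $\delta(\bp)=3$ and $A\in M_\bp(6)$ is general, then the singular points of $X_A\subseteq\PP^6$ are ordinary double points.
\end{proposition}

\begin{proof}
Let $\Phi=\Phi(\bp)$. By \eqref{eq:five} and \eqref{eq:three}, each $Z_T$ in the singular locus of $Z_\Phi$ has $\kappa(T)\ge6$. Suppose $\kappa(T)=6$. Then $|T|=3$ and equality holds term by term in \eqref{eq:three}. By Lemma~\ref{lem:lambda}, this forces $T=\{1,t,t'\}$, where $t<t'$, the only pair of $\Phi$ in $T$ is $\{t,t'\}$, and $2t\le N+3$.

Near a matrix in normal form of type $T$, two of the equations \eqref{eq:local} have linear terms $a_{1t}$ and $a_{1t'}$. They define a smooth germ $G$ of codimension $2$ in $W_\Phi$. The third equation has no linear term, and it cuts out $Z_\Phi$ in $G$. We claim that its quadratic term has rank at least $4$ for a general such matrix. The condition is open, so one example suffices.

Write $i^*=N+3-i$ for $3\le i\le N$, and let $\mu=(N+3)/2$. Since $t+t'\ge N+4$, we have
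\[
(t')^*<t\le\mu\le t^*<t'.
\]
No pair with sum at most $N+3$ belongs to $\Phi$. If $t<\mu$, take the matching of $[N]\setminus T$ consisting of $\{2,\mu\}$, $\{(t')^*,t^*\}$, and the pairs $\{i,i^*\}$ among the remaining indices. If $t=\mu$, take $\{2,(t')^*\}$ and the pairs $\{i,i^*\}$ among the remaining indices. At the corresponding matrix, the quadratic term is the sum of $\pm(a_{ti}a_{t'j}-a_{tj}a_{t'i})$ over the matched pairs $\{i,j\}$. Its monomials involve disjoint sets of variables, none of them $a_{1t}$ or $a_{1t'}$. At least two of the monomials are nonzero on $W_\Phi$:
\[
a_{t\mu}\,a_{t'2}\ \text{ and }\ a_{tt^*}\,a_{t'(t')^*}\quad\text{if }t<\mu,\qquad\qquad
a_{t2}\,a_{t'(t')^*}\ \text{ and }\ a_{t(t')^*}\,a_{t'2}\quad\text{if }t=\mu.
\]
This proves the claim.

Translating by $U$, we get the same local description on a dense open subset $Z_T^\circ\subseteq Z_T$. The smooth variety $Z_T$ has codimension $4$ in $G$, and $Z_\Phi$ is singular along it. So at each point of $Z_T^\circ$ the quadratic term descends to a nondegenerate form on the normal space of $Z_T$ in $G$.

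Now apply \eqref{eq:count} with $n=6$ and $e=7$. For general $A$, each singular point $x$ of $X_A$ maps into one of the sets $Z_T^\circ$, and $dA_x$ is transverse to $Z_T$. The preimage of $G$ is then a smooth fourfold germ, whose tangent space maps isomorphically to the normal space of $Z_T$ in $G$. In this germ, $X_A$ is a hypersurface with nondegenerate quadratic term.
\end{proof}

\subsection{Finishing the proof of \texorpdfstring{Theorem~\ref{thm:class}}{Theorem 1.5}}
We will realize $X$ as a linear section of a variety whose cone has the same class group as $Z_\Phi$, and then use the following results.

\begin{theorem}[{Ravindra--Srinivas \cite[Theorem~1]{RS06}, \cite[Theorem~1]{RS09}}]\label{thm:RS}
Let $Y\subseteq\PP^M$ be a normal irreducible complex projective variety. For a hyperplane $H$, the restriction map $\Cl(Y)\to\Cl(Y\cap H)$ is an isomorphism in each of the following cases:
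\begin{enumerate}[label=(\roman*)]
\item $\dim Y\ge4$ and $H$ is general;
\item $\dim Y=3$, the sheaf $K_Y\otimes\cO_Y(1)$ is globally generated, and $H$ is very general.
\end{enumerate}
\end{theorem}

We need (ii) only when $Y$ has at worst ordinary double points. In that case $K_Y$ is both the dualizing sheaf and the direct image of the canonical bundle of a resolution.

\begin{lemma}\label{lem:adjoin}
Let $B$ be a normal finitely generated domain over $\CC$, let $a\in B$, and let $u\ge1$. For $L\ge3$, the ring
\[
B_L=B[y_1,\dots,y_L,v_1,\dots,v_L]\big/\bigl(y_1v_1^{u-1}+\dots+y_Lv_L^{u-1}-a\bigr)
\]
is a normal domain, and $\Cl(B_L)\cong\Cl(B)$.
\end{lemma}

\begin{proof}
If $u=1$, then $B_L$ is a polynomial ring over $B$. Let $u\ge2$ and $L\ge2$. In $B[y,v]$, the prime element $v_L$ does not divide the defining equation, so $v_L$ is a nonzerodivisor in $B_L$. Solving for $y_L$ shows that $B_L[v_L^{-1}]$ is a polynomial ring over $B[v_L^{\pm1}]$. Hence $B_L$ is a domain.

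If $L\ge3$, then $B_L/(v_L)=B_{L-1}[y_L]$ is a domain, so $v_L$ is prime. Then $B_L$ is the intersection of $B_L[v_L^{-1}]$ with the discrete valuation ring $(B_L)_{(v_L)}$, and so it is normal. Neither inverting a prime element nor adjoining a variable changes the class group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Call $A\in M_\bp(n)$ \emph{generic} if its coordinates in the monomial basis of $M_\bp(n)$ are algebraically independent over $\QQ$. A very general matrix is generic. Any two generic matrices are conjugate under an automorphism of $\CC$, so their graded coordinate rings are isomorphic as abstract graded rings. It thus suffices to treat one generic matrix. For the same reason, the conclusions of Theorem~\ref{thm:betti} and Proposition~\ref{prop:nodes} for general matrices hold for all generic ones. In particular, for generic $A$ the ring $S/I_{X_A}$ is Cohen--Macaulay and regular in codimension $1$, hence normal.

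Let $\Phi=\Phi(\bp)$ and choose a large integer $L$. Define a matrix $\widetilde A\in M_\bp(M)$, in new variables $y_{ijl}$ and $v_{ijl}$ of degree one, by
\[
\widetilde a_{ij}=\sum_{l=1}^L y_{ijl}\,v_{ijl}^{\,c-p_i-p_j-1}\qquad(i<j,\ \{i,j\}\notin\Phi).
\]
Here $M+1=2L\dim W_\Phi$, and we may assume $M>n+1$. Let $\widetilde R$ be the quotient of $\CC[y,v]$ by the Pfaffians of $\widetilde A$, and let $\widetilde X=\Proj\widetilde R$. The ring $\widetilde R$ is obtained from $\CC[Z_\Phi]$ by the construction of Lemma~\ref{lem:adjoin}, applied once for each entry. So it is a normal domain, and $\Cl(\widetilde R)\cong\ZZ^{r(\bp)}$ by Proposition~\ref{prop:classZ}. There is an exact sequence
\begin{equation}\label{eq:cone}
0\to\ZZ\to\Cl(\widetilde X)\to\Cl(\widetilde R)\to0,
\end{equation}
in which $1$ maps to the hyperplane class \cite[Exercise~II.6.3]{AG}. Hence $\Cl(\widetilde X)\cong\ZZ^{r(\bp)+1}$.

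We now cut by hyperplanes. Choose linear embeddings $\iota_j\colon\CC^j\to\CC^{j+1}$ for $j=M,M-1,\dots,n+1$, in this order. We require their matrix entries to be algebraically independent over $\QQ$. We also require each new hyperplane to give a normal irreducible section, and to satisfy the conclusion of Theorem~\ref{thm:RS} whenever the hypotheses on $Y$ hold. At each step this excludes only countably many proper closed subsets.

Powers of linear forms span the forms of each degree. So, as $L$ is large, every element of $M_\bp(n)$ is obtained from $\widetilde A$ by a linear substitution. The map sending a tuple of linear maps $(\iota_j)$ to $\widetilde A\circ\iota_M\circ\dots\circ\iota_{n+1}$ is therefore surjective, and it is defined over $\QQ$. It follows that the matrix $A\in M_\bp(n)$ which we obtain is generic. The same holds for the matrix in $M_\bp(n+1)$ obtained at the previous step.

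If $n\ge6$, then Theorem~\ref{thm:RS}(i) applies at every step. If $n=5$, the last step starts from a threefold $Y\subseteq\PP^6$ given by a generic matrix. It is smooth if $\delta(\bp)\ge4$, and it has ordinary double points if $\delta(\bp)=3$. By \eqref{eq:res}, we have $K_Y\otimes\cO_Y(1)=\cO_Y(c-6)$, so we need $c\ge6$. Since $\delta(\bp)\ge2$,
\[
p_1=\sum_{i=2}^{m+1}(c-p_i-p_{N+2-i})\ge m .
\]
Thus $c=\frac1m\sum p_i\ge2m+1$, with equality only if all $p_i$ equal $m$. As $m\ge2$ and $\bp\ne(2,2,2,2,2)$, we get $c\ge6$, and Theorem~\ref{thm:RS}(ii) applies.

In all cases, restriction gives an isomorphism $\Cl(\widetilde X)\cong\Cl(X_A)$ which preserves the hyperplane class. Comparing \eqref{eq:cone} with the corresponding sequence for $X_A$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The three cases of \texorpdfstring{Theorem~\ref{thm:h}}{Theorem 1.2}}
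The three conditions are distinct, as the following examples show.

For $\bp=(2,2,2,4,4)$ we have $h=(1,3,3,3,1)$ and $q=(1,1,-2,0,-2,1,1)$. There is one peak, and it is central of height $0$. So there are smooth AG curves and surfaces with this $h$-vector, but no smooth threefolds. Here the obstruction is easy to see. The last two rows of the matrix involve only six linear forms, and these have a common zero in $\PP^6$.

For $\bp=(7,7,7,7,9,9,11)$ we have $c=19$ and $\delta(\bp)=4$, and
\[
h=(1,3,6,10,15,21,28,32,34,32,28,21,15,10,6,3,1).
\]
The middle of the sequence $q$ reads $1,-3,-2,-4,-2,-3,1$, with two non-central peaks of height $-2$. This $h$-vector belongs to a smooth AG fourfold in $\PP^7$, but to no smooth AG fivefold in $\PP^8$.

For $\bp=(2,2,2,2,2)$ we have $h=(1,3,1)$, with no peaks. The smooth sixfold in $\PP^9$ is the Grassmannian $\mathrm{Gr}(2,5)$.

\subsection{Surfaces of large Picard number}
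Let $m\ge2$ and put $p_i=3m-2+2i$ for $1\le i\le N=2m+1$. Then $c=5N$ and $c-p_i-p_j=2(N+3-i-j)+1$. So $\Phi(\bp)$ consists of all pairs with sum at least $N+4$, which gives $\delta(\bp)=3$ and $r(\bp)=m-1$. By Theorems~\ref{thm:betti} and~\ref{thm:class}, a very general complex AG surface in $\PP^5$ with these Betti numbers is smooth, with Picard group $\ZZ^m$. Thus, in contrast with complete intersections, the very general members of these families have unbounded Picard number.

\begin{thebibliography}{99}

\bibitem{Avramov}
L.~L. Avramov, \emph{A class of factorial domains}, Serdica \textbf{5} (1979), 378--379.

\bibitem{BE}
D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{Chang}
M.-C. Chang, \emph{A filtered Bertini-type theorem}, J. Reine Angew. Math. \textbf{397} (1989), 214--219.

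\bibitem{DV}
E.~De Negri and G.~Valla, \emph{The $h$-vector of a Gorenstein codimension three domain}, Nagoya Math. J. \textbf{138} (1995), 113--140.

\bibitem{Diesel}
S.~J. Diesel, \emph{Irreducibility and dimension theorems for families of height $3$ Gorenstein algebras}, Pacific J. Math. \textbf{172} (1996), 365--397.

\bibitem{FV}
S.~Frengley and S.~Vemulapalli, \emph{Tschirnhausen bundles of quintic covers of $\PP^1$}, arXiv preprint, 2025.

\bibitem{GM}
A.~V. Geramita and J.~C. Migliore, \emph{Reduced Gorenstein codimension three subschemes of projective space}, Proc. Amer. Math. Soc. \textbf{125} (1997), 943--950.

\bibitem{GP}
L.~Gruson and C.~Peskine, \emph{Genre des courbes de l'espace projectif}, Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem{AG}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

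\bibitem{Hartshorne}
R.~Hartshorne, \emph{Geometry of arithmetically Gorenstein curves in $\PP^4$}, Collect. Math. \textbf{55} (2004), 97--111.

\bibitem{HSS}
R.~Hartshorne, I.~Sabadini, and E.~Schlesinger, \emph{Codimension $3$ arithmetically Gorenstein subschemes of projective $N$-space}, Ann. Inst. Fourier \textbf{58} (2008), 2037--2073.

\bibitem{HTV}
J.~Herzog, N.~V. Trung, and G.~Valla, \emph{On hyperplane sections of reduced irreducible varieties of low codimension}, J. Math. Kyoto Univ. \textbf{34} (1994), 47--72.

\bibitem{Okonek}
C.~Okonek, \emph{Notes on varieties of codimension $3$ in $\PP^N$}, Manuscripta Math. \textbf{84} (1994), 421--442.

\bibitem{RS06}
G.~V. Ravindra and V.~Srinivas, \emph{The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. \textbf{15} (2006), 563--590.

\bibitem{RS09}
G.~V. Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

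\bibitem{Stanley}
R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
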